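# Metaplectic Hecke modules and R-matrices for wild covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brubaker, Buciumas, Bump and Friedberg identified the affine Hecke module formed by the Whittaker spaces of an $n$-fold cover of $\mathrm{GL}_r$ with a module built from R-matrices of $U_{\sqrt v}(\widehat{\mathfrak{gl}}_n)$. They assume that the residue characteristic $p$ does not divide $2n$. We remove this assumption. For $p\mid n$ the original statement is false. It becomes true when the space of dominant weight $\lambda$ is taken with multiplicity $m_\lambda(\alpha_1,\dots,\alpha_n)$, where $m_\lambda$ is the monomial symmetric function and the $\alpha_i$ are determined by the $p$-adic distances between $n$-th roots of unity. We deduce a formula for the Whittaker dimension of every finite-length representation in the block. The proof is purely local.

## 1. Introduction

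### 1.1. Previous results

The paper [BBBF] gives a schema that produces affine Hecke modules from families of intertwiners (Theorems 1.1 and 1.2 there). Its central application (Section 5, based on [BBB, Theorem 1]) identifies two instances of the schema. One comes from Whittaker spaces of metaplectic principal series of $\mathrm{GL}_r$, the other from R-matrices. The residue cardinality must be $1$ modulo $2n$, and the spectral parameter must be regular.

Gao, Gurevich and Karasiewicz [GGK1, GGK2] later determined the Iwahori part of the Gelfand–Graev representation for many covers. For block-commuting covers of $\mathrm{GL}_r$ they identified it with the module of quantum affine Schur–Weyl duality, which also handles nonregular parameters; see also [BP]. Zou [Z2] extended the description of the Hecke module to all simple types of Kazhdan–Patterson and Savin covers. All of these results assume that the cover is *tame*, meaning $p\nmid n$. The recent preprint [Q] develops quantum and $\imath$quantum dualities for such spaces. I have seen only parts of it and am not aware of a wild case there.

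For *wild* covers ($p\mid n$), rank-one Plancherel measures have been computed [Sz]. For Kazhdan–Patterson covers, the trace formula relates Whittaker dimensions to characters of the linear group [KP2, FK, Z1]. Extending the Hecke-algebra theory of Whittaker functionals to wild covers is named as a goal in the introduction of [KT]. The Whittaker dimension of exceptional representations in the wild case is raised in [W, §1.4]. To my knowledge, no R-matrix description has been given for a wild cover.

### 1.2. The two modules

Let $F$ be a finite extension of $\mathbb Q_p$, with integers $\mathfrak o$, uniformizer $\varpi$ and residue cardinality $q$. Put $v=q^{-1}=|\varpi|$. As in [BBBF], assume $\mu_{2n}\subset F$. **There is no condition on $p$.**

Let $\tilde G_r$ be the extension of $\mathrm{GL}_r(F)$ by $\mu_{2n}$ with cocycle
$$(\det g,\det h)_{2n}\,\sigma_{KP}(g,h)^{-1},$$
where $\sigma_{KP}$ is the standard degree $n$ cocycle [KP1, BLS]. This is the cover of [BBBF], up to the order of the basis. It is also Savin's cover of degree $2n$, up to inverting the Hilbert symbol.

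Fix any irreducible genuine representation $\sigma$ of the Heisenberg group $\tilde G_1$. Its dimension is
$$D=[F^\times:F^{\times n}]^{1/2}=n|n|^{-1/2}.$$
The class of $\sigma|\cdot|^s$ depends only on $x=q^{-ns}$; call it $\sigma_x$. For $\mathbf x\in(\mathbb C^\times)^r$, let $I(\mathbf x)=\sigma_{x_1}\times\dots\times\sigma_{x_r}$ be the normalized principal series.

Write $\mathrm{Wh}$ for coinvariants under a generic character of the lower unitriangular group. The intertwining operators, normalized as in §3, induce the *scattering matrices*
$$S_i(\mathbf x):\mathrm{Wh}\,I(\mathbf x)\to \mathrm{Wh}\,I(s_i\mathbf x).$$

Put $\mathcal A=\mathbb C[x_1^{\pm1},\dots,x_r^{\pm1}]$, $y_i=x_i/x_{i+1}$ and $c(y)=\frac{1-vy}{1-y}$. The affine Hecke algebra $\mathcal H_r$ is generated by $\mathcal A$ and $T_1,\dots,T_{r-1}$, subject to the braid relations and
$$(T_i-v)(T_i+1)=0,\qquad aT_i-T_i\,s_i(a)=(v-1)\frac{a-s_i(a)}{1-y_i^{-1}}\quad(a\in\mathcal A).$$
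Suppose maps $B_i(\mathbf x):\mathcal M(\mathbf x)\to\mathcal M(s_i\mathbf x)$ satisfy the braid relations and $B_i(s_i\mathbf x)B_i(\mathbf x)=c(y_i)c(y_i^{-1})$. The schema of [BBBF] says that
$$(T_if)_{\mathbf x}=\frac{(1-v)y_i}{1-y_i}f_{\mathbf x}+B_i(s_i\mathbf x)f_{s_i\mathbf x}\tag{1}$$
defines an action of $\mathcal H_r$ on sections over the regular set.

**The Whittaker module.** Take $B_i=S_i$. We show in §3 that (1) preserves Laurent polynomial sections. They form an $\mathcal H_r$-module $\mathcal W_r$, free of rank $D^r$ over $\mathcal A$.

**The R-matrix module.** Choose constants $g_{ab}$, for $1\le a\ne b\le n$, with $g_{ab}g_{ba}=v$. This choice is a Drinfeld twist. On $\mathbb C^n\otimes\mathbb C^n$ set
$$\check T|ab\rangle=\begin{cases}-|aa\rangle&a=b,\\ g_{ab}|ba\rangle&a<b,\\ g_{ab}|ba\rangle+(v-1)|ab\rangle&a>b,\end{cases}
\qquad \check R(y)=\check T+\frac{1-v}{1-y}.$$
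This is the R-matrix of $U_{\sqrt v}(\widehat{\mathfrak{gl}}_n)$ in the normalization used for the schema in [BBBF]. Taking $B_i=\check R_{i,i+1}(y_i)$ makes $\mathcal R_r=\mathcal A\otimes(\mathbb C^n)^{\otimes r}$ an $\mathcal H_r$-module. It is the direct sum of its weight spaces $\mathcal R_\mu$, where $\mu\in\mathbb Z_{\ge0}^n$ has sum $r$.

### 1.3. The new result

Define $a_k$ and $\alpha=(\alpha_1,\dots,\alpha_n)$ by
$$a_k=|n|^{-k/2}\sum_{\substack{S\subset\mu_n\\ \#S=k}}\ \prod_{\{\zeta,\zeta'\}\subset S}|\zeta-\zeta'|,\qquad Q(t)=\sum_{k=0}^na_kt^k=\prod_{i=1}^n(1+\alpha_it).$$
The inner product is over two-element subsets of $S$, and $a_k=0$ for $k>n$. Below, $\lambda$ runs over partitions of $r$ with at most $n$ parts.

**Main Theorem.**

**(a)** The $\alpha_i$ are positive real numbers, and each $m_\lambda(\alpha)$ is a positive integer. Put
$$\mathcal R_r^F=\bigoplus_\lambda\mathcal R_\lambda^{\oplus m_\lambda(\alpha)}.$$

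**(b)** Given finitely many points of $(\mathbb C^\times)^r$, regular or not, there is an $\mathcal H_r$-linear map $\theta:\mathcal W_r\to\mathcal R_r^F$ that is bijective on the fibres at these points. Thus $\theta$ is a square Laurent polynomial matrix, invertible at these points, with
$$\theta(s_i\mathbf x)\,S_i(\mathbf x)=\check R_{i,i+1}(y_i)\,\theta(\mathbf x)\qquad(1\le i<r).$$

**(c)** There is an equivalence $L\mapsto\pi(L)$ from right $\mathcal H_r$-modules to the Bernstein block containing the $I(\mathbf x)$. For finite-dimensional $L$,
$$\dim\mathrm{Wh}\,\pi(L)=\sum_\mu\dim(L\otimes_{\mathcal H_r}\mathcal R_\mu)\;\alpha^\mu .$$
The right side is the character of the Schur–Weyl dual $L\otimes_{\mathcal H_r}\mathcal R_r$, evaluated at $\alpha$. In particular, $\pi(L)$ is generic exactly when this dual is nonzero.

**(d)** $\mathrm{End}_{\mathcal H_r}(\mathcal W_r)$ is Morita equivalent to the affine $q$-Schur algebra $\mathrm{End}_{\mathcal H_r}(\mathcal R_r)$.

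**(e)** If $p\mid n$ and $r\ge2$, then (b) fails when $\mathcal R^F_r$ is replaced by the R-matrix module of $\widehat{\mathfrak{gl}}_k$, for any $k$.

If $p\nmid n$, then $\alpha=(1,\dots,1)$ and $\mathcal R^F_r\cong\mathcal R_r$. Part (b) at a regular orbit then recovers the module isomorphism of [BBBF]. At a generic point, (b) only compares dimensions; its content lies at the points of reducibility. Unlike in the tame case, I do not give $\theta$ explicitly or claim that a single $\theta$ is invertible everywhere.

Here are examples. The last column gives the Whittaker dimension of the Steinberg representation, on whose Hecke module each $T_i$ acts by $-1$.

| $F$ | $n$ | $Q(t)$ | $\alpha$ | Steinberg, $r=1,2,3$ |
|---|---|---|---|---|
| tame | $n$ | $(1+t)^n$ | $1,\dots,1$ | $\binom{n+r-1}{r}$ |
| $\mathbb Q_2(i)$ | 2 | $1+4t+t^2$ | $2\pm\sqrt3$ | 4, 15, 56 |
| $\mathbb Q_3(\sqrt{-3})$ | 3 | $1+9t+9t^2+t^3$ | $1,\ 4\pm\sqrt{15}$ | 9, 72, 568 |

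The main step is Theorem 4, which computes the character of the theta representation. For Kazhdan–Patterson covers, formulas of this shape and their use for Whittaker dimensions are due to [KP2, FK]. The local proof given here does not use those results.

## 2. Standard facts

All representations of covering groups are smooth and genuine. Additive measures give $\mathfrak o$ volume $1$. Note that $-1\in F^{\times n}$.

**(F1)** The preimages of the diagonal blocks of a standard Levi subgroup are copies of the groups $\tilde G_{r_i}$, and they commute with each other. This follows from the block formula of [BLS].

**(F2)** Unipotent elements have canonical lifts. These are multiplicative on unipotent radicals and compatible with conjugation.

**(F3)** Let $g$ be regular semisimple, and write $E=F[g]=\prod_jE_j$ as a product of fields. Lifts of $a,b\in E^\times$ have commutator $\prod_j(a_j,b_j)_{n,E_j}$. This is [KP1, Proposition 0.1.5]; the determinant factor there cancels for our cocycle.

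**(F4)** The geometric lemma, the rationality and factorization of intertwining integrals, and Bernstein's theory hold for covers [BZ, Li, FP, KS]. In particular, with $T$ the diagonal torus, the parabolic induction of $\sigma^{\boxtimes r}\otimes\mathbb C[T/T(\mathfrak o)]$ is a finitely generated projective generator of its block.

**(F5)** The functor $\mathrm{Wh}$ is exact, and $\mathrm{Wh}(\pi_1\times\pi_2)\cong\mathrm{Wh}\,\pi_1\otimes\mathrm{Wh}\,\pi_2$ naturally in $\pi_1,\pi_2$ ([BZ, Theorem 5.2], [Ba]).

**(F6)** The character $\mathrm{ch}_\pi$ of a finite-length representation is locally integrable, and is locally constant on the regular set. Near $1$ it has the usual expansion in Fourier transforms of nilpotent orbital integrals [Li]. With suitable measures, the coefficient of the regular orbit is $\dim\mathrm{Wh}\,\pi$ [Pa]. These results hold for every $p$.

For a monic polynomial $f$ of degree $k$ with $f(0)\neq0$, put
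$$\Delta(f)=|\mathrm{disc}f|^{1/2}|f(0)|^{(1-k)/2}.$$
Write $\chi_g$ for the characteristic polynomial of $g$, and $\Delta(g)=\Delta(\chi_g)$.

Let $X$ be a regular diagonal matrix, and lift $g_t=\exp(t^2X)$ close to $1$. By homogeneity, only the regular orbit contributes to $\lim_{t\to0}\Delta(g_t)\mathrm{ch}_\pi(g_t)$. For a principal series this limit is $r!D^r$ and the Whittaker dimension is $D^r$. Hence, for every $\pi$ of finite length,
$$\dim\mathrm{Wh}\,\pi=\frac1{r!}\lim_{t\to0}\Delta(g_t)\,\mathrm{ch}_\pi(g_t).\tag{2}$$

Let $\iota_1:\tilde G_1\to\tilde G_r$ be the first diagonal block. Put $\iota_i=w\iota_1w^{-1}$, where $w$ is a signed permutation matrix with $we_1=\pm e_i$. By (F1) and $-1\in F^{\times n}$, this does not depend on $w$. So signed permutation matrices permute the $\iota_i$. Larger blocks are likewise embedded by conjugating the first block.

Let $u_i^\pm(t)$ be the lifted simple root elements, and set
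$$w_i=u_i^+(-1)u_i^-(1)u_i^+(-1),\qquad h_i(t)=\iota_i(\tilde t)\,\iota_{i+1}(\tilde t)^{-1},$$
where $\tilde t$ is any lift of $t$. By (F2), the $w_i$ satisfy the braid relations. Conjugating $u_i^-(1)=u_i^+(1)w_iu_i^+(1)$ by $\iota_{i+1}(\tilde t)$ gives
$$u_i^-(t)=u_i^+(1/t)\,h_i(1/t)\,w_i\,u_i^+(1/t).\tag{3}$$
Taking $t=-1$ shows that $w_i^{-2}=h_i(-1)$. This element acts trivially on $\sigma_{x_1}\boxtimes\dots\boxtimes\sigma_{x_r}$.

## 3. The Hecke action

Let $\zeta\in\mathbb C^\times$ have order $n$. Then $\sigma\otimes\zeta^{\mathrm{val}}\cong\sigma$, because the central characters agree. The eigenspaces of an intertwiner give a grading $\sigma=\bigoplus_{k\in\mathbb Z/n}\sigma^k$ in which $\sigma(\tilde t)$ has degree $\mathrm{val}\,t$. Put
$$\Sigma=\bigoplus_{k\in\mathbb Z}\sigma^kz^k,$$
with $\tilde t$ acting by $\sigma(\tilde t)z^{\mathrm{val}\,t}$. This is free of rank $D$ over $\mathbb C[x^{\pm1}]$, where $x=z^n$. We take its fibres as models of the $\sigma_x$.

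Let $\mathbf I_r=\Sigma\times\dots\times\Sigma$. Its fibres over $\mathcal A$ are the $I(\mathbf x)$. Define $\mathcal W_r=\mathrm{Wh}\,\mathbf I_r$. By (F5) it is free of rank $D^r$ over $\mathcal A$.

Let $\mathrm{fl}$ exchange tensor factors $i$ and $i+1$. Define $A_i(\mathbf x):I(\mathbf x)\to I(s_i\mathbf x)$ by
$$A_i(\mathbf x)f(g)=|n|^{-1/2}\,\mathrm{fl}\int_Ff(w_iu_i^+(t)g)\,dt$$
for $|y_i|<1$, and by continuation elsewhere. These operators satisfy the braid relations. Set $S_i=\mathrm{Wh}(A_i)$.

Part (ii) of the next lemma is a Plancherel formula of the kind found in [GS, Sz]. We include a proof valid for all $n$.

**Lemma 1.**
(i) $(1-y_i)A_i(\mathbf x)$ is Laurent polynomial in $\mathbf x$, and equals the scalar $1-v$ when $y_i=1$.
(ii) $A_i(s_i\mathbf x)A_i(\mathbf x)=c(y_i)c(y_i^{-1})$.

*Proof.* By induction in stages we may take $r=2$ and drop the index $i$. Put $H(t)=\sigma_{x_1}(\tilde t)\otimes\sigma_{x_2}(\tilde t)^{-1}$. By (3) and the substitution $t\mapsto1/t$,
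$$Af(g)=|n|^{-1/2}\,\mathrm{fl}\int_FH(t)f(u^-(t)g)\frac{dt}{|t|}.\tag{4}$$

(i) The part of (4) with $t$ bounded away from $0$ comes from a compact set in the original integral, so it is Laurent polynomial. For small $t$ we have $f(u^-(t)g)=f(g)$. Also $H(\varpi^nt)=yH(t)$. So the remaining part is $(1-y)^{-1}$ times an integral over a fundamental domain for $F^\times/\varpi^{n\mathbb Z}$, which has volume $n(1-v)$.

When $x_1=x_2$, Schur orthogonality shows that the average of $H$ is $D^{-1}\mathrm{fl}$. Finally, $|n|^{-1/2}n(1-v)/D=1-v$.

(ii) For $y\ne1$ the two constituents of the Jacquet module are distinct, so the composite is a scalar. We compute it as a normalized trace on $\mathrm{Wh}$.

Use the models $\sigma|\cdot|^{s}$ for the two factors, and write $y=q^{-ns}$. Let $\psi$ have conductor $\mathfrak o$. The stable integral $f\mapsto\int f(u^-(t))\psi(-t)\,dt$ identifies $\mathrm{Wh}\,I(\mathbf x)$ with $\sigma\otimes\sigma$. By (4), $A$ acts there as
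$$|n|^{-1/2}\,\mathrm{fl}\sum_{b\in F^\times/F^{\times n}}\Gamma_b(s)\,\sigma(\tilde b)\otimes\sigma(\tilde b)^{-1},\qquad \Gamma_b(s)=\int_{bF^{\times n}}|t|^s\psi(t)\frac{dt}{|t|}.$$
The character of $\sigma$ vanishes off the centre. So the scalar equals
$$|n|^{-1}\sum_b\Gamma_b(s)\Gamma_b(-s)=n^{-2}\sum_\eta\Gamma(\eta,s)\Gamma(\eta^{-1},-s),$$
where $\eta$ runs over the characters of $F^\times/F^{\times n}$ and $\Gamma(\eta,s)=\sum_b\eta(b)\Gamma_b(s)$.

If $\eta$ has conductor exponent $e(\eta)\ge1$, its term is a product of Gauss sums, equal to $\eta(-1)q^{-e(\eta)}=q^{-e(\eta)}$. The unramified $\eta$ correspond to the roots $z$ of $z^n=y$, and their terms are
$$c(z)c(1/z)=v-\frac{(1-v)^2z}{(1-z)^2}.$$
The sum over $\eta$ is therefore
$$\sum_\eta q^{-\max(e(\eta),1)}-n^2\frac{(1-v)^2y}{(1-y)^2}.$$
For $k\ge1$, the number of $\eta$ with $e(\eta)\le k$ is $n\cdot\#\{t\in\mathfrak o/\varpi^k:t^n=1\}$. Hence
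$$\sum_\eta q^{-\max(e(\eta),1)}=n(1-v)\int_{\mathfrak o}\mathrm{val}(t^n-1)\,dt=n^2(1-v)\int_{\mathfrak o}\mathrm{val}(t)\,dt=n^2v,$$
where the middle step uses $t^n-1=\prod_{\zeta\in\mu_n}(t-\zeta)$. This proves (ii). ∎

By (i), the poles in (1) cancel when $B_i=A_i$. By (ii) and the schema, $\mathcal H_r$ acts on $\mathbf I_r$, commuting with $\tilde G_r$. It therefore acts on $\mathcal W_r$.

The next argument follows Bernstein and Heiermann [He].

**Proposition 2.** We have $\mathrm{End}_{\tilde G_r}(\mathbf I_r)=\mathcal H_r$. The functor $\pi(L)=L\otimes_{\mathcal H_r}\mathbf I_r$ is an equivalence onto the block. The module $\mathcal W_r$ is projective, and
$$\mathrm{Wh}\,\pi(L)=L\otimes_{\mathcal H_r}\mathcal W_r .$$

*Proof.* Each $x_i$ is, up to a scalar, the action of a central element of $\tilde T$ on $\Sigma^{\otimes r}$. The fibres are irreducible. Hence $\mathrm{End}_{\tilde T}(\Sigma^{\otimes r})=\mathcal A$.

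By Frobenius reciprocity, evaluation at $1$ identifies $\mathrm{End}(\mathbf I_r)$ with the space of $\tilde T$-maps from the Jacquet module of $\mathbf I_r$ to $\Sigma^{\otimes r}$. Order the symmetric group $\mathfrak S_r$ totally, compatibly with length. Filter $\mathbf I_r$ by the subspaces of functions that vanish on all Bruhat cells preceding $w$. By the geometric lemma, integration over the cell of $w$, followed by a permutation of factors, identifies the $w$-th graded piece of the Jacquet module with $\Sigma^{\otimes r}$.

By (1), $T_{w^{-1}}$ is a nonzero constant times the intertwining integral over this cell, plus a combination of integrals over cells of smaller length. So $f\mapsto(T_{w^{-1}}f)(1)$ kills the later steps of the filtration. On the $w$-th piece it generates the free rank-one $\mathcal A$-module of maps to $\Sigma^{\otimes r}$. By triangularity, the $T_w$ form an $\mathcal A$-basis of $\mathrm{End}(\mathbf I_r)$.

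Since $\sigma\otimes\mathbb C[z^{\pm1}]\cong\Sigma^{\oplus n}$, fact (F4) shows that $\mathbf I_r$ is a finitely generated projective generator. This gives the equivalence. Coinvariants commute with tensor products, which gives the displayed formula. Its left side is exact in $L$, so $\mathcal W_r$ is flat. Being finitely generated over a noetherian ring, it is projective. ∎

## 4. The character of the theta representation

Let $\Theta_r$ be the image of the long intertwining operator on
$$\sigma|\cdot|^{(r-1)/2n}\times\sigma|\cdot|^{(r-3)/2n}\times\dots\times\sigma|\cdot|^{(1-r)/2n}.$$

Call a regular semisimple $g$ *good* if it is an $n$-th power in $F[g]$. By (F3), a lift $\tilde g$ is fixed under conjugation by $F[g]^\times$ exactly when $g$ is good. Genuine characters therefore vanish at all other regular elements.

Let $P=MN$ be the standard parabolic subgroup of type $(r-1,1)$, with opposite $\bar P=M\bar N$. For $m=(m',m'')\in M$, the modulus character is $\delta(m)=|\det m'|\,|m''|^{1-r}$. Let $U$ be the upper unitriangular group.

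### 4.1. A phase function

Let $\mathcal Y_r$ be the set of invertible matrices with $g_{i+1,i}=1$ for all $i$, and $g_{ij}=0$ for $i>j+1$. Put $\mathsf c_r=w_1\cdots w_{r-1}$.

By row and column operations, every $\tilde g$ above $\mathcal Y_r$ lies in $U\iota_1(\tilde a)\mathsf c_rU$ for some lift $\tilde a$ of $\det g$. By (F2), $\tilde a$ is unique. Write $\tilde a=\widetilde{\det}\,\tilde g$.

Let $\omega$ be the central character of $\sigma$. If $g$ is good, choose a conjugate $\tilde g_1$ of $\tilde g$ above $\mathcal Y_r$ and put
$$\omega(\tilde g)=\omega(\widetilde{\det}\,\tilde g_1).$$
This is well defined. The basis $e_1,g_1e_1,g_1^2e_1,\dots$ shows that $g_1$ is $U$-conjugate to the companion matrix of $\chi_g$, and the centralizer of $g$ fixes $\tilde g$. The conjugating matrix can locally be chosen continuously, so $\omega$ is locally constant.

**Lemma 3.** Suppose $\tilde g=\bar\nu\,\tilde m'\,\iota_r(\tilde m'')\,\nu$, with $\bar\nu\in\bar N$ and $\nu\in N$. Suppose $g$ and $m'$ are good, and $e_r^*$ is a cyclic covector for $g$. Then $m''\in F^{\times n}$ and $\omega(\tilde g)=\omega(\tilde m')\,\omega(\tilde m'')$.

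*Proof.* The first claim follows by taking determinants.

Choose $e$ with $e_r^*g^ke=0$ for $0\le k<r-1$ and $e_r^*g^{r-1}e=1$. The change to the basis $e,ge,\dots,g^{r-2}e,e_r$ lies in $M$ and puts $g$ in $\mathcal Y_r$. So assume $g\in\mathcal Y_r$. Then $m'\in\mathcal Y_{r-1}$, and it suffices to prove
$$\widetilde\det\,\tilde g=(\widetilde\det\,\tilde m')\,\tilde m''.$$

Multiply on the right by $\nu^{-1}$, and on both sides by elements of $U\cap M$. This changes neither side, and reduces us to
$$\tilde g=\iota_1(\tilde a)\,\mathsf c_{r-1}\,u_{r-1}^-(1)\,\iota_r(\tilde m''),\qquad \tilde a=\widetilde\det\,\tilde m'.$$
Substitute $u^-_{r-1}(1)=u^+_{r-1}(1)w_{r-1}u^+_{r-1}(1)$. Since $M$ normalizes $N$,
$$\tilde g\in U\iota_1(\tilde a)\,\mathsf c_r\,\iota_r(\tilde m'')U=U\iota_1(\tilde a\tilde m'')\,\mathsf c_rU.\qquad∎$$

### 4.2. The formula

Let $\mathsf G$ be the map on monic polynomials that raises every root to the $n$-th power. For separable $f$ with $f(0)\ne0$, put
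$$\vartheta(f)=\sum_{\mathsf Gf_0=f}\frac{\Delta(f_0)}{\Delta(f)},$$
the sum being over monic $f_0\in F[X]$. If $f=\chi_g$, then $\gamma\mapsto\chi_\gamma$ is a bijection from $\{\gamma\in F[g]:\gamma^n=g\}$ to the set of these $f_0$.

**Theorem 4.** For good $g$,
$$\mathrm{ch}_{\Theta_r}(\tilde g)=|n|^{-r/2}\,\omega(\tilde g)\,\vartheta(\chi_g).$$

*Proof.* For $r=1$ both sides equal $D\,\omega(\tilde g)$. Let $r\ge2$, and assume the result for $r-1$.

**Step 1. The character as a limit of traces.** The idea here is that of Jantzen's filtration.

Put $\rho=(\Theta_{r-1}\boxtimes\sigma)\delta^{1/2n}$ and $\rho_s=\rho\,|m''|^s$. Let $J_s:I_P(\rho_s)\to I_{\bar P}(\rho_s)$ be the integral over $\bar N$. Let $J'_s$ be the integral over $N$, in the opposite direction. We realize these induced spaces on the preimage of $K=\mathrm{GL}_r(\mathfrak o)$, so that they do not depend on $s$.

Both operators factor into rank-one operators with parameters $(q^{ns-k})^{\pm1}$, for $1\le k<r$. By Lemma 1 they are holomorphic at $s=0$, and the integral $J_0$ converges. Both composites equal
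$$j(s)=\prod_{k=1}^{r-1}|n|\,c(q^{ns-k})\,c(q^{k-ns})=|n|^{r-1}\,\frac{1-q^{ns-r}}{1-q^{ns-1}}\cdot\frac{1-q^{-ns}}{1-q^{r-1-ns}}.\tag{5}$$
The long intertwining operator is that of $M$ followed by $J_0$. So the image of $J_0$ is isomorphic to $\Theta_r$.

The function $j$ has a simple zero at $0$, and $J_0'J_0=0$. Hence
$$\Pi=\lim_{s\to0}j(s)^{-1}J'_sJ_0$$
exists. It kills $\ker J_0$. Also $J_0\Pi=\lim j(s)^{-1}J_sJ'_sJ_0=J_0$, so $\Pi$ induces the identity on $I_P(\rho)/\ker J_0$.

Let $\phi$ be an anti-genuine test function, acting on $I_P(\rho)$ by $I(\phi)$. Since $I(\phi)$ preserves $\ker J_0$,
$$\mathrm{tr}\,\Theta_r(\phi)=\mathrm{tr}\,(\Pi I(\phi))=\lim_{s\to0}j(s)^{-1}\,\mathrm{tr}\big(J'_sJ_0I(\phi)\big).\tag{6}$$

**Step 2. The trace as an integral.** Write $G=\mathrm{GL}_r(F)$. We have $(I(\phi)f)(x)=\int_K\kappa(x,k)f(k)\,dk$, where
$$\kappa(x,k)=\int_{M\times N}\phi(x^{-1}m\nu k)\,(\rho\delta^{1/2})(m)\,dm\,d\nu.$$
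This kernel is a finite sum of tensors in $I_P(\rho)\otimes I_P(\rho^\vee)$, so convergent intertwining integrals can be applied to it termwise.

For large $\mathrm{Re}\,s$ and $f\in I_{\bar P}(\rho)$, we have $J'_sf(k)=\int_N\|\nu\|^{-s}f(\nu k)\,d\nu$, where $\|\cdot\|$ is the maximum norm. Thus
$$\mathrm{tr}\big(J'_sJ_0I(\phi)\big)=\int_K\int_N\int_{\bar N}\|\nu\|^{-s}\,\mathrm{tr}\,\kappa(\bar\nu\nu k,k)\,d\bar\nu\,d\nu\,dk.$$

Put $x=(\nu k)^{-1}$. Then $d\nu\,dk$ is an invariant measure on $G/M$. The coset $xM$ is determined by the lines through $\ell=xe_r$ and $\ell^*=e_r^*x^{-1}$, and
$$\|\nu\|=\frac{\|\ell\|\,\|\ell^*\|}{|\ell^*\ell|}.$$
On unit vectors $\ell,\ell^*$, the invariant measure is proportional to $|\ell^*\ell|^{-r}d\ell\,d\ell^*$. Define, almost everywhere,
$$\Psi(\tilde g;\ell,\ell^*)=\mathrm{ch}_{\rho\delta^{-1/2}}(\tilde m),\qquad\text{where } x^{-1}\tilde gx\in\bar N\tilde mN.$$
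Haar measure on $\bar NMN$ is proportional to $\delta(m)\,d\bar\nu\,dm\,d\nu$. Provided the multiple integral converges absolutely, we obtain
$$\mathrm{tr}\big(J'_sJ_0I(\phi)\big)=\Big(\frac{1-q^{-s}}{1-v}\Big)^2\int_G\phi(\tilde g)Z(\tilde g,s)\,dg,\tag{7}$$
where
$$Z(\tilde g,s)=\int_{\mathfrak o^r\times\mathfrak o^r}\Psi(\tilde g;\ell,\ell^*)\,|\ell^*\ell|^{s-r}\,d\ell\,d\ell^*.$$
The factor $(1-q^{-s})^2$ accounts for the passage from unit vectors to $\mathfrak o^r\times\mathfrak o^r$.

The constant $(1-v)^{-2}$ involves only Haar measures. So it can be checked on the linear group, with $\rho=\delta^{1/2}$, $\phi=1_K$ and $\mathrm{vol}\,K=1$. There $\Psi=1$, and $Z$ becomes
$$Z_0(s)=\frac{(1-q^{-r})(1-v)}{(1-q^{-s})(1-q^{r-1-s})}.\tag{8}$$
The left side of (7) becomes
$$\int_{\bar N}\|\bar\nu\|^{-r}d\bar\nu\int_N\|\nu\|^{-s}d\nu=\frac{1-q^{-r}}{1-v}\cdot\frac{1-q^{-s}}{1-q^{r-1-s}},$$
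as required.

**Step 3. Passage to polynomials.** This change of variables resembles Anderson's proof of the Selberg integral [An].

Let $g$ be good and write $E=F[g]=\prod_jE_j$. After conjugating $g$, we may identify $F^r$ with $E$ so that $\mathfrak o^r=\mathfrak o_E$. The trace form identifies the dual lattice with the inverse different $\mathfrak d^{-1}$. Let $y\in E$ be the product of $\ell$ and $\ell^*$ in $E$, so that $\ell^*\ell=\mathrm{Tr}\,y$.

Counting valuations in each $E_j$ shows that $d\ell\,d\ell^*$ pushes forward to $\Lambda(y)\,dy$, where
$$\Lambda(y)=C_E\,1_{\mathfrak d^{-1}}(y)\prod_j(k_j+\mathrm{val}_j\,y)$$
for constants $C_E$ and $k_j$.

Let $\gamma$ be any generator of the algebra $E$. Lagrange interpolation gives a linear bijection between $y\in E$ and polynomials $\varphi\in F[X]$ of degree less than $r$:
$$y=\frac{\varphi(\gamma)}{\chi'_\gamma(\gamma)},\qquad\varphi(X)=\chi_\gamma(X)\,\mathrm{Tr}\frac{y}{X-\gamma},\qquad d\varphi=|\mathrm{disc}\,\chi_\gamma|^{1/2}dy.\tag{9}$$
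Here $dy$ is a Haar measure that does not depend on $\gamma$. The coefficient $\mathrm{lc}\,\varphi$ of $X^{r-1}$ equals $\mathrm{Tr}\,y$.

First take $\gamma=g$. The block $m'$ is the upper left corner of $x^{-1}gx$. By Cramer's rule, its characteristic polynomial is $f=\varphi/\mathrm{lc}\,\varphi$. The induction hypothesis and Lemma 3 give, almost everywhere,
$$\Psi=\omega(\tilde g)\,D\,|n|^{(1-r)/2}\,\vartheta(f)\,\big(|f(0)|^r|\det g|^{1-r}\big)^{(1-n)/2n}.\tag{10}$$

Computing in terms of roots, the Jacobian of $f_0\mapsto f=\mathsf Gf_0$ in degree $r-1$ has absolute value
$$|n|^{r-1}|f_0(0)|^{n-1}\Big|\frac{\mathrm{disc}f}{\mathrm{disc}f_0}\Big|^{1/2}=|n|^{r-1}\,\frac{\Delta(f)}{\Delta(f_0)}\,|f(0)|^{r(n-1)/2n}.$$
Comparing with (10), we find that $\Psi\,df$ is a multiple of the pushforward of additive Haar measure:
$$\Psi\,df=\beta\;\mathsf G_*(df_0),\qquad\beta=\omega(\tilde g)\,D\,|n|^{(r-1)/2}\,|\det g|^{(r-1)(n-1)/2n}.$$
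Writing $\varphi=af$ with $a\in F^\times$, we get
$$Z(\tilde g,s)=\frac{\beta}{|\mathrm{disc}\,\chi_g|^{1/2}}\iint\Lambda\Big(\frac{a\,(\mathsf Gf_0)(g)}{\chi_g'(g)}\Big)|a|^s\,df_0\,\frac{da}{|a|}.$$

Fix $\gamma_0\in E$ with $\gamma_0^n=g$. Write $a=ba_0^n$, where $b$ runs over $D^2$ representatives of $F^\times/F^{\times n}$. Now let $\varphi$ denote $a_0f_0$. Since $a_0^n(\mathsf Gf_0)(g)=\pm\prod_{\zeta\in\mu_n}\varphi(\zeta\gamma_0)$,
$$Z(\tilde g,s)=\frac{\beta\,|n|}{n\,|\mathrm{disc}\,\chi_g|^{1/2}}\sum_b|b|^s\int\Lambda\Big(\frac{b\prod_\zeta\varphi(\zeta\gamma_0)}{\chi'_g(g)}\Big)\,|\mathrm{lc}\,\varphi|^{ns-r}\,d\varphi.$$

The map $\varphi\mapsto\prod_\zeta\varphi(\zeta\gamma_0)$ is homogeneous of degree $n$. It vanishes only at $0$, since for $\varphi\neq0$ its value is a nonzero polynomial in $g$ of degree less than $r$. So the indicator function in $\Lambda$ cuts out a compact open neighbourhood of $\varphi=0$.

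The $j$-th linear factor of $\Lambda$ has the form $\sum_{\zeta}\big(k_j'+\mathrm{val}_j\,\varphi(\zeta\gamma_0)\big)$, with $k'_j$ constant. Expand the product over $j$. Choosing one $\zeta$ for each $j$ is the same as choosing an $n$-th root $\gamma$ of $g$ in $E$. In the term indexed by $\gamma$, apply (9) with that $\gamma$. This gives
$$Z(\tilde g,s)=\frac{\beta|n|}{n}\sum_b|b|^s\sum_{\gamma^n=g}\Big|\frac{\mathrm{disc}\,\chi_\gamma}{\mathrm{disc}\,\chi_g}\Big|^{1/2}\,Y_{b,\gamma}(ns).\tag{11}$$
Each $Y_{b,\gamma}$ is an integral of the form
$$Y(s)=C_E\int_\Omega\ \prod_j(l_j+\mathrm{val}_j\,y)\ |\mathrm{Tr}\,y|^{s-r}\,dy,\tag{12}$$
where the $l_j$ are constants and $\Omega\subset E$ is a compact open neighbourhood of $0$. Such integrals converge for $\mathrm{Re}\,s\ge r$.

As $\tilde g$ moves slightly in the preimage of $E^\times$, the roots $\gamma$ move continuously. So $\beta$, the absolute values in (11) and the $l_j$ do not change. Nor do the sets $\Omega$: each is the preimage of a fixed lattice under a homogeneous map that vanishes only at $0$ and has continuously varying coefficients.

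Moreover, $Z$ is invariant under conjugation by $K$. Hence $Z(\cdot,s)$ is constant on a neighbourhood of $\tilde g$ in $\tilde G_r$ that does not depend on $s$. Take $\phi$ supported there. By (10), $\Psi/\omega(\tilde g)\ge0$, so the same calculation for real $s$ proves the absolute convergence required in (7).

**Step 4. The pole at $s=0$.** We claim that any two integrals of the form (12) differ by a rational function of $q^{-s}$ that is regular at $s=0$.

The difference is a finite linear combination of integrals
$$\int_{\mathcal B}\ \prod_{j\in S}\mathrm{val}_j\,y\ \ |\mathrm{Tr}\,y|^{s-r}\,dy,$$
where $\mathcal B$ is a product of balls in the $E_j$ and $S$ omits at least one index. Indeed, changing the $l_j$ produces only such terms. Changing $\Omega$ adds or removes a compact open set that avoids $0$. Such a set is a finite disjoint union of products of balls, on each of which some $\mathrm{val}_j$ is constant.

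Integrate first over a coordinate $j\notin S$. The result is a constant times $\int_{t+\varpi^k\mathfrak o}|a|^{s-r}da$, and only finitely many cosets $t+\varpi^k\mathfrak o$ occur as the other coordinates vary. These integrals are rational in $q^{-s}$, with poles only on $\mathrm{Re}\,s=r-1\ge1$. The remaining product of valuations is integrable. This proves the claim.

Now $Z_0(s)=\int\Lambda(y)|\mathrm{Tr}\,y|^{s-r}dy$ is itself of the form (12), and by (8) it has a simple pole at $0$. So $Y_{b,\gamma}(ns)=Z_0(ns)+O(1)$. Insert this in (11), and use $D^2|n|/n=n$ together with
$$\Big|\frac{\mathrm{disc}\,\chi_\gamma}{\mathrm{disc}\,\chi_g}\Big|^{1/2}|\det g|^{(r-1)(n-1)/2n}=\frac{\Delta(\gamma)}{\Delta(g)}.$$
We obtain
$$Z(\tilde g,s)=n^2|n|^{r/2-1}\,\omega(\tilde g)\,\vartheta(\chi_g)\,Z_0(ns)+O(1).$$
By (5) and (8),
$$\lim_{s\to0}\Big(\frac{1-q^{-s}}{1-v}\Big)^2\frac{Z_0(ns)}{j(s)}=n^{-2}|n|^{1-r}.$$
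Both sides of (7) are rational in $q^{-s}$, so (7) remains valid near $s=0$. Substituting in (6) proves the theorem. ∎

**Corollary 5.** $\dim\mathrm{Wh}\,\Theta_r=a_r$ for all $r\ge1$.

*Proof.* Take absolute values in (2). For small $t$ we have $|\omega(g_t)|=1$, and the diagonal $n$-th roots of $g_t$ are $\zeta\exp(t^2X/n)$ with $\zeta\in\mu_n^r$. Theorem 4 gives
$$\dim\mathrm{Wh}\,\Theta_r=\frac{|n|^{-r/2}}{r!}\sum_{\zeta\in\mu_n^r}\ \prod_{i<j}|\zeta_i-\zeta_j|=a_r.\qquad∎$$

## 5. Proof of the Main Theorem

**Part (a).** We use Laguerre's theorem (see [PS]): if a real polynomial $\sum b_kt^k$ has only real zeros and $0<\kappa\le1$, then so does $\sum\kappa^{k(k-1)/2}b_kt^k$.

For nonempty $C\subset\mu_n$ and positive $\varrho\ge\mathrm{diam}\,C$, put
$$Q_{C,\varrho}(t)=\sum_{S\subset C}t^{\#S}\prod_{\{\zeta,\zeta'\}\subset S}\frac{|\zeta-\zeta'|}{\varrho}.$$
We show by induction on $\#C$ that this has only real zeros. For one point it is $1+t$. Otherwise, first take $\varrho=\mathrm{diam}\,C$. The equivalence relation $|\zeta-\zeta'|<\varrho$ splits $C$ into smaller classes $C'$, and $Q_{C,\varrho}=\prod_{C'}Q_{C',\varrho}$. Laguerre's theorem then handles larger $\varrho$.

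So $Q(t)=Q_{\mu_n,1}(|n|^{-1/2}t)$ has only real zeros. It has degree $n$ and positive coefficients, so every $\alpha_i$ is positive. Thus $m_\lambda(\alpha)>0$. This number is an integer polynomial in the $a_k$, and the $a_k$ are integers by Corollary 5.

**Part (c).** The equivalence is Proposition 2.

By (1), $T_i$ acts on constant tensors in $\mathcal R_r$ as $\check T_{i,i+1}$. The weakly increasing tensor of weight $\mu$ transforms by the sign character of the finite parabolic subalgebra $\mathcal H_\mu$. Minimal coset representatives carry it to nonzero multiples of all basis tensors of that weight. Hence
$$\mathcal R_\mu\cong\mathcal H_r\otimes_{\mathcal H_\mu}\mathrm{sgn}.\tag{13}$$
The finite Hecke algebras here are semisimple deformations of symmetric group algebras. So $\mathcal R_\mu$ is projective, and its isomorphism class is unchanged by permuting $\mu$. The right side of the formula in (c) therefore equals $\dim(L\otimes_{\mathcal H_r}\mathcal R^F_r)$.

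Both sides of that formula are additive in short exact sequences. Both are multiplicative when $L$ is induced from a module $L_1\boxtimes L_2$ of $\mathcal H_k\otimes\mathcal H_{r-k}$. This is because, over that subalgebra, $\mathcal R_r=\mathcal R_k\otimes\mathcal R_{r-k}$ and, by (F5), $\mathcal W_r\cong\mathcal W_k\otimes\mathcal W_{r-k}$.

The Grothendieck group of finite-dimensional $\mathcal H_r$-modules is spanned by modules induced from products of one-dimensional modules on which every $T_i$ acts by $v$ ([Ze, Corollary 7.5], [Ro]). So it suffices to treat such a one-dimensional $L$. By (13), only weights with entries in $\{0,1\}$ contribute to the right side, each with coefficient $1$. The right side is thus $a_r$. By Corollary 5, it remains to show that $\pi(L)$ is an unramified twist of $\Theta_r$.

By the defining relations, $\mathcal A$ acts on $L$ through a point $\mathbf x$ with every $y_i=v$. Put $L(\mathbf x)=\mathbb C_{\mathbf x}\otimes_{\mathcal A}\mathcal H_r$, so that $\pi(L(\mathbf x))=I(\mathbf x)$. By (1) and Lemma 1, the elements $\tau_i=(1-y_i)T_i-(1-v)y_i$ satisfy the braid relations and
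$$\tau_ia=s_i(a)\tau_i,\qquad\tau_i^2=(1-vy_i)(1-v/y_i).$$
Let $w_0$ be the longest permutation, and consider the map
$$L(\mathbf x)\to L(w_0\mathbf x),\qquad 1\otimes h\mapsto1\otimes\tau_{w_0}h.$$
The functor $\pi$ sends it to a nonzero multiple of the long intertwining operator.

Its image is generated by $\xi=1\otimes\tau_{w_0}$, a nonzero $\mathcal A$-eigenvector with eigenvalue $\mathbf x$. We have $\xi\tau_i=1\otimes\tau_{w_0s_i}\tau_i^2=0$, because $\tau_i^2$ vanishes at $s_i\mathbf x$. This means $\xi T_i=v\xi$, so the image is $L$. Since $\pi$ is exact, $\pi(L)$ is the image of the long intertwining operator on $I(\mathbf x)$. That image is an unramified twist of $\Theta_r$.

**Part (b).** Let $\mathfrak m$ be the ideal of the centre $\mathcal A^{\mathfrak S_r}$ consisting of functions that vanish at the given points. Then $\mathcal W_r/\mathfrak m\mathcal W_r$ and $\mathcal R^F_r/\mathfrak m\mathcal R^F_r$ are finitely generated projective modules over the finite-dimensional algebra $\mathcal H_r/\mathfrak m\mathcal H_r$.

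Such a module $\mathcal P$ is determined by the numbers $\dim(L\otimes\mathcal P)$ for simple right modules $L$, since these are the multiplicities of its indecomposable summands. By (c), the two modules are isomorphic. As $\mathcal W_r$ is projective, an isomorphism lifts to a map $\theta:\mathcal W_r\to\mathcal R^F_r$. This lift is bijective on the given fibres. By (1), its commutation with $T_i$ is the stated matrix identity.

**Part (d).** Apply (b) to an $\mathfrak S_r$-orbit. The central element $z=\prod_{w\in\mathfrak S_r}w(\det\theta)$ does not vanish on that orbit, and $z\theta^{-1}$ is an $\mathcal H_r$-map $\mathcal R^F_r\to\mathcal W_r$. As the orbit varies, these elements $z$ generate the unit ideal of the centre. So each of $\mathcal W_r$ and $\mathcal R_r^F$ is a summand of a finite direct sum of copies of the other. By (a), the same is true of $\mathcal R^F_r$ and $\mathcal R_r$. The endomorphism algebras are therefore Morita equivalent.

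**Part (e).** Suppose (b) held for the R-matrix module of $\widehat{\mathfrak{gl}}_k$. Comparing ranks gives $k=D$.

Induce a one-dimensional $\mathcal H_2$-module with $T_1\mapsto v$, together with $r-2$ characters of $\mathcal H_1$, to an $\mathcal H_r$-module $L$. Choose $\theta$ invertible on the orbit given by the central character of $L$. Tensoring with $L$ gives $a_2D^{r-2}=\binom D2D^{r-2}$. But $p\mid n$ implies $D>n$, so
$$a_2\le|n|^{-1}\binom n2=\frac{D^2}2\Big(1-\frac1n\Big)<\binom D2 .$$
This is a contradiction. ∎
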